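# Exponential decay of the higher response maxima in modulated turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that turbulence with a periodically modulated energy input has response maxima at all multiples of the cascade frequency. We treat this problem without closure, for the three-dimensional Navier–Stokes equation stirred by random large-scale kicks. The mean energy, averaged over an arbitrarily narrow distribution of viscosities, is shown to be analytic in the modulation frequency $\omega$, with bounds independent of the Reynolds number. Consequently the depth of the $n$th maximum of any equally spaced sequence is exponentially small in $n$. This needs no hypothesis for runs of finite duration, and it holds in the periodic state if the flow has a finite relaxation time. For inviscid Burgers turbulence we prove that it has one. There the response has a plateau $2/3$, a main maximum in compensated form, and a $1/\omega$ tail, and the dissipation responds as $24e_0k^2/(i\omega)^3$, where $e_0$ is the mean input rate and $k$ the forcing wavenumber.

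## I. Introduction

Stirring is seldom steady. Tides, pistons, pumps and active grids all supply energy periodically, while the cascade needs a finite time $\tau$ to pass it on to the dissipative scales. The simplest setting in which the two time scales compete is homogeneous turbulence with the mean energy input rate

$$e_{in}(t)=e_0(1+e\sin\omega t).\tag{1}$$

Von der Heydt, Grossmann and Lohse [1] studied this problem in a mean-field theory into which $\tau$ is inserted as a fixed delay. For small $e$ the relative oscillation of the energy has an amplitude $eA(\omega)$. They found $A\to2/3$ at low frequencies and

$$A\simeq\frac{2}{3\omega\tau_L}\left(1+\alpha^2-2\alpha\cos\omega\tau\right)^{-1/2},\qquad\alpha=\frac{27}{44},\tag{2}$$

at high frequencies, where $\tau_L$ is the large eddy turnover time. There is thus a maximum near every $\omega=2\pi n/\tau$. It exceeds the neighboring minima by a factor of about four, however large $n$ is.

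The first maximum has since been seen in an experiment [2] and in direct numerical simulations [3], most clearly in the compensated amplitude $\omega A$. Simulations of two reduced cascade models [4] show this maximum but none of the higher ones. As anticipated in [1], their absence was attributed to fluctuations of $\tau$. Two-point closures predict in addition that the response of the dissipation rate falls off as $\omega^{-3}$ at high Reynolds number [5,6]. To our knowledge, neither the disappearance of the higher maxima nor the $\omega^{-3}$ law has been derived from the equations of motion of a turbulent flow.

In this paper we derive the first for the Navier–Stokes equation and both for the Burgers equation. The idea is that multiplying all velocities by $c$ divides the cascade time by $c$. If the stirring is random, the rescaled flow is another realization of the same ensemble with a different statistical weight. The whole frequency dependence can therefore be moved into an explicit weight, and then continued to complex $\omega$. A term like $\cos\omega\tau$ grows exponentially off the real axis, and is incompatible with the resulting bounds.

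The method is modeled on complex dilation in scattering theory [7], and uses the known analytic dependence of Poisson averages on their intensity [8]. Kicked turbulence was studied earlier in [9,10].

Section II defines the model. Section III treats the Navier–Stokes equation, and Section IV gives the more detailed results for Burgers turbulence. Section V summarizes the results and their limits.

## II. Method and Model

We consider an incompressible fluid in a periodic box. Let $(u,v)$ be the volume average of $u\cdot v$, $\|u\|^2=(u,u)$, and $E(u)=\|u\|^2/2$. Between kicks the velocity obeys the unforced Navier–Stokes equation with viscosity $\nu$, and we write $u\mapsto S^\nu_tu$ for this evolution. Apart from measurability, we use only

$$E(S_t^\nu u)\le E(u),\qquad S_t^{c\nu}(cu)=c\,S_{ct}^\nu u\quad(c>0).\tag{3}$$

No regularity or uniqueness is assumed. For one value of $\nu$ we fix a measurable choice of Leray–Hopf weak solutions [11], and define all other values by the second relation. Any Galerkin truncation also satisfies Eq. (3).

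A kick is a jump $u\to u+\xi$ with $\xi=\sum_{i=1}^da_i\varphi_i$. The $\varphi_i$ are smooth, orthonormal and solenoidal, for example the Fourier modes of the lowest shell. The kicks $q=(t,a)$ form a Poisson process with intensity $n_{\lambda(t)}(a)\,dt\,da$, where

$$n_\lambda(a)=\frac{r\lambda}{(2\pi\lambda^2\sigma^2)^{d/2}}\exp\Big(-\frac{|a|^2}{2\lambda^2\sigma^2}\Big),\qquad\lambda(t)=[1+e\sin(\theta+\omega t)]^{1/3}.\tag{4}$$

Both the rate and the size of the kicks are proportional to $\lambda$. A kick changes the energy by $(u,\xi)+|a|^2/2$, and the first term has zero mean. The mean input rate is therefore exactly $\lambda^3e_0$ with $e_0=rd\sigma^2/2$. This is Eq. (1) with a phase $\theta$. The modulation need not be weak: our results hold for $0\le e\le1/2$.

The fluid is at rest at time $-T$ and is observed at time $0$. Its final energy is a function $X_\nu$ of the kicks, with mean

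$$\langle X_\nu\rangle=\exp\Big(-\!\int\! n\,dq\Big)\sum_{m\ge0}\frac1{m!}\int X_\nu(q_1,\dots,q_m)\prod_{j=1}^m n(q_j)\,dq_j.\tag{5}$$

For any nonnegative intensity that is even in $a$, the first relation in Eq. (3) gives

$$\langle X_\nu\rangle\le\tfrac12\int|a|^2\,n\,dq.\tag{6}$$

Because the scaling in Eq. (3) changes $\nu$, we average over a narrow distribution of viscosities. Let $w(\mu)$ be a Gaussian density for $\mu=\ln\nu$, with mean $\ln\nu_0$ and any standard deviation $\Sigma>0$. We put

$$\mathcal E(\omega,\theta,T)=\int w(\mu)\langle X_{\exp\mu}\rangle\,d\mu,\qquad A=\frac1{\pi eE_0}\Big|\int_0^{2\pi}\mathcal E\exp(-i\theta)\,d\theta\Big|.\tag{7}$$

Here $E_0$ is a fixed reference energy, taken in the periodic state to be the mean energy without modulation. At $e=0$, $A$ means its limit. The maxima of Eq. (2) would survive this average, since at high Reynolds number their positions do not depend on $\nu$.

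Everything in Section III applies equally to the structure function $D=\|u(\cdot+L)-u\|^2$ used in [1]. It is also quadratic in $u$ and obeys $0\le D\le8E$, so only the constants change.

## III. Response of Navier–Stokes flow to a modulated energy input

### A. Continuation to complex frequencies

Fix a frequency $\Omega$. We compare runs at the frequencies $\omega=c\Omega$, $c=\exp z$, that contain the same number of periods:

$$F_T(z,e)=\mathcal E(c\Omega,\theta,T/c).\tag{8}$$

If $u$ is a realization of such a run, then by Eq. (3) $v(t)=u(t/c)/c$ is a flow on $(-T,0)$ with viscosity $\nu/c$. Its kicks are $(ct_j,a_j/c)$. By a change of variables in Eq. (4), their intensity is $n_{\Lambda(t)}$ with

$$\Lambda(t)=\exp(-z)\,[1+e\sin(\theta+\Omega t)]^{1/3}.$$

Since $E(u)=c^2E(v)$, we obtain

$$F_T(z,e)=\exp(2z)\int w(\mu+z)\,\langle X_{\exp\mu}\rangle_\Lambda\,d\mu,\tag{9}$$

where the subscript means Eq. (5) with the intensity $n_\Lambda$. The function $X$, which contains all of the fluid dynamics, now depends on neither $z$ nor $e$.

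We let these two parameters range over the complex domain

$$\mathcal P_\rho=\big\{|z|<\rho,\ \operatorname{dist}(e,[-\tfrac12,\tfrac12])<\rho\big\},\qquad\rho\le\frac1{8\sqrt d}.$$

There $|1+e\sin(\cdot)|\le13/8$, and the argument of this number is at most $\arcsin2\rho\le3\rho$ in modulus. Hence $|\Lambda|\le4/3$, and $y=\arg\Lambda$ obeys $|y|\le2\rho$. Gaussian integration over $a$ gives

$$\int n_\Lambda=r\Lambda,\qquad\int|n_\Lambda|=\frac{r|\Lambda|}{(\cos2y)^{d/2}},\qquad\frac12\int|a|^2|n_\Lambda|=\frac{e_0|\Lambda|^3}{(\cos2y)^{1+d/2}}.$$

Now take moduli term by term in Eq. (5). Up to its normalization, the result is an ordinary Poisson average with the even intensity $|n_\Lambda|$, to which Eq. (6) applies. Thus

$$|\langle X\rangle_\Lambda|\le\exp\Big(r\!\int_{-T}^0\!|\Lambda|\big[(\cos2y)^{-d/2}-\cos y\big]dt\Big)\int_{-T}^0\frac{e_0|\Lambda|^3\,dt}{(\cos2y)^{1+d/2}}.$$

Since $dy^2\le1/16$, we have $\cos2y\ge1-2y^2\ge7/8$ and

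$$(\cos2y)^{-d/2}\le\exp(8dy^2/7)\le1+\tfrac54dy^2.$$

The square bracket is therefore at most $\frac74dy^2\le7d\rho^2$. Also $|\exp(2z)\Lambda^3|(\cos2y)^{-1-d/2}\le3$, and

$$\int|w(\mu+z)|\,d\mu=\exp\big[(\operatorname{Im}z)^2/2\Sigma^2\big].$$

Every integrand in Eq. (9) is analytic in $(z,e)$, and we have bounded the sum of the integrals of their moduli uniformly. The theorems of Fubini and Morera now give the following.

**Result 1.** *For all $\nu_0,\Omega,\theta,T$, the function $F_T$ is analytic in $\mathcal P_\rho$, and*

$$|F_T|\le3e_0T\exp\Big[\Big(10\,rdT+\frac1{2\Sigma^2}\Big)\rho^2\Big].\tag{10}$$

The bound contains neither the Reynolds number nor the frequency.

Suppose that the mean energy has a limit as $\nu\to0$, as is usually assumed for fully developed turbulence. Then $\mathcal E$ has the same limit as $\nu_0\to0$, for every $\Sigma$. By Vitali's theorem, Result 1 holds for this limit with $\Sigma=\infty$. At infinite Reynolds number the average over viscosities thus drops out.

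### B. Response maxima

Suppose that the mean energy at frequency $\Omega\exp z$ is given by a function $F(z,e)$ that is analytic in $\mathcal P_\delta$, $\delta\le1/8$, with $|F|\le M$ for all $\theta$. Define

$$A_\pm(z)=\frac1{\pi eE_0}\int_0^{2\pi}F\exp(\mp i\theta)\,d\theta.$$

The integrals vanish at $e=0$. Hence $|A_\pm|\le2M/(\delta E_0)$, by the Schwarz lemma if $e<\delta$ and trivially otherwise. The product $f=A_+A_-$ equals $A^2$ for real $z$ and is bounded by $B=(2M/\delta E_0)^2$. Cauchy's estimate gives $|f'|\le2B/\delta$ in the disc of radius $R=\delta/2$.

Let $A$ have extrema at $N$ points $z_j$ of the real interval $|z|\le R/4$. These are zeros of $f'$. Dividing by the corresponding Blaschke factors and using the maximum principle, we find on this interval

$$|f'(z)|\le\frac{2B}\delta\prod_{j=1}^N\Big|\frac{R(z-z_j)}{R^2-zz_j}\Big|\le\frac{2B}\delta\Big(\frac8{17}\Big)^N.$$

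The interval has length $\delta/4$, so $f$ varies over it by at most $B\,2^{-N-1}$. The same argument applies to $\exp(2z)f$, which is bounded by $2B$.

**Result 2.** *If $A$ has $N$ local extrema in the window $|\ln(\omega/\Omega)|\le\delta/8$, then over the whole window*

$$\max A^2-\min A^2\le\Big(\frac{2M}{\delta E_0}\Big)^2\,2^{-N}.\tag{11}$$

*The same statement holds for the compensated amplitude $(\omega/\Omega)A$.*

Consider a sequence of extrema with spacing $\pi/\tau$, and center the window on the $n$th maximum, $\Omega=2\pi n/\tau$. The window is at least $\Omega\delta/4$ wide, so $N\ge\delta n/2-1$. The depth of the $n$th maximum, measured in $A^2$, is therefore at most

$$2\Big(\frac{2M}{\delta E_0}\Big)^2\,2^{-\delta n/2}.\tag{12}$$

Equation (2) would give a depth proportional to $n^{-2}$. That behavior is excluded, and so is every other power of $n$.

For runs of finite duration this conclusion is unconditional. By Result 1 we may take $\delta=1/(8\sqrt d)$, with $M$ the right-hand side of Eq. (10).

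### C. The periodic state

The bound (10) grows with $T$. To reach the periodic state we need one physical assumption, namely that the flow forgets how it was started:

$$|\mathcal E(\omega,\theta,T)-\mathcal E_\infty(\omega,\theta)|\le C\exp(-\gamma T)\tag{13}$$

for all $\omega\ge0$, $\theta$, $T\ge0$ and real $|e|\le3/4$. This concerns only the mean energy and only real parameters, so individual realizations may be chaotic. One expects $1/\gamma$ to be a few turnover times at any large Reynolds number. We do not prove Eq. (13) for the Navier–Stokes equation.

Choose

$$\rho=\min\Big\{\frac1{8\sqrt d},\ \sqrt{\frac\gamma{10\,rd}},\ \Sigma\Big\},\qquad\delta=\frac\rho8,\qquad C_1=\max\Big\{5C,\frac{10e_0}\gamma\Big\},\tag{14}$$

and let $\Delta_j=F_{j/\gamma}-F_{(j-1)/\gamma}$ for $j\ge1$, with $F_0=0$. Equation (10) gives

$$|\Delta_j|\le C_1\,j\exp(j)\quad\text{in }\mathcal P_\rho.$$

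At the real points of $\mathcal P_\rho$, both runs last at least $\frac78(j-1)/\gamma$. There Eq. (13) gives

$$|\Delta_j|\le C_1\exp(-7j/8).$$

Write a point of $\mathcal P_\delta$ as $p'+ip''$ with $p',p''\in\mathbb R^2$. The points $p'+\zeta p''$ lie in $\mathcal P_\rho$ for $|\zeta|\le7$, and are real for real $\zeta$.

We apply the two-constants theorem [12] in the upper half of this disc. It states that an analytic function bounded by $m_1$ on the diameter and by $m_2\ge m_1$ on the arc is bounded by $m_1^{1-h}m_2^h$, where $h$ is the harmonic measure of the arc. At $\zeta=i$ we have $h=(4/\pi)\arctan(1/7)<1/5$. Hence

$$|\Delta_j|\le C_1\,j^{1/5}\exp(-j/2)\quad\text{in }\mathcal P_\delta.$$

The series $\sum_j\Delta_j$ converges uniformly, and its sum is bounded by $2C_1$. For real parameters it equals $\mathcal E_\infty(\Omega\exp z,\theta)$. Since $\Omega$ is arbitrary, the discs $|z|<\delta$ cover a whole sector of frequencies.

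**Result 3.** *Under Eq. (13), $\mathcal E_\infty$ is analytic in $\omega$ in the sector $|\arg\omega|<\delta$, jointly with $e$, and is bounded there by $M=2C_1$. Equations (11) and (12) hold in the periodic state with these $\delta$ and $M$. If $C$ and $\gamma$ are independent of the Reynolds number, so are $\delta$ and $M$.*

In particular, the response has no poles in this sector. A resonance at $\omega_r$ must have a half-width of at least $\omega_r\tan\delta$.

The scale $\sqrt{\gamma/rd}$ in Eq. (14) has a simple interpretation. It is the order of the relative fluctuation of the energy supplied during one relaxation time. By Eq. (3), a relative change of the velocities is also a relative change of the cascade time. This makes precise the washing-out mechanism proposed in [1,4].

## IV. Response of Burgers turbulence

We now take entropy solutions of $\partial_tu+u\partial_xu=0$ with zero mean, on a circle of length $2\pi/k$. The kicked modes are $\sqrt2\cos kx$ and $\sqrt2\sin kx$. Equation (3) holds with $\nu=0$, so Section III applies without any average over viscosities ($\Sigma=\infty$).

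We set $k=1$ until Result 4. A kick is $\xi=b\sin(x-x_0)$, with $b=\sqrt2|a|$ and a uniformly distributed phase $x_0$. Its potential is $\Psi=-b\cos(x-x_0)$. From here on, $C$ denotes constants depending only on $r$ and $\sigma$.

We use the following standard facts [13,14]. Between kicks the potential $\psi$, with $u=\partial_x\psi$, obeys $\partial_t\psi=-u^2/2$ and

$$\psi(x,t)=\min_y\big[\psi(y,0)+(x-y)^2/2t\big].\tag{15}$$

Neither the total variation $V$ of $u$ nor the $L^1$ distance between two solutions increases. One has $\partial_xu\le1/t$, and the dissipation rate is

$$\epsilon(u)=\frac1{2\pi}\sum\frac{J^3}{12}\le CV^3,\tag{16}$$

where the sum runs over the jumps $J$ of the shocks.

### A. Relaxation

Exponential convergence is known for other random forcings of the Burgers equation [15]. We need it uniformly in the modulation, and give a direct proof.

After a unit time interval without kicks, $\partial_xu\le1$ and hence $V\le4\pi$. Each later kick adds at most $4b$. Looking back from any instant, the number of unit intervals to the last one without kicks has a geometric tail. Therefore

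$$\langle V(t)^m\rangle\le C_m\big(1+V(0)^m\big)\tag{17}$$

for all $m$ and $t$.

Let $u,v$ be two solutions with the same kicks, and let $\psi,\chi$ be their potentials. Divide time into blocks of length 3. Call a block *good* if it contains exactly one kick, in its middle third, and this kick has $b\ge b_0$. The constant $b_0$ is chosen below. Blocks are good independently, each with probability at least some $p>0$ that is uniform in $\omega$, $\theta$ and $|e|\le3/4$.

Just before the kick in a good block, the oscillations of $\psi$ and $\chi$ are bounded by an absolute constant $c_0$. Let $I$ be the arc $|y-x_0|\le\pi/4$. Choose $b_0$ such that

$$b_0\big(1-\cos\tfrac\pi4\big)>3c_0+\tfrac{\pi^2}2.$$

Take any potential of oscillation at most $3c_0$, add $\Psi$, and evolve it for unit time. Comparison with $y=x_0$ shows that all minimizers in Eq. (15) lie in $I$.

Define $\tilde\chi$ to equal $\chi$ on $I$, with $\tilde\chi-\psi$ continuous and linear outside $I$. Its oscillation is at most $3c_0$. So $\tilde\chi$ and $\chi$ produce the same solution one unit of time after the kick. By $L^1$ contraction,

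$$\int|u-v|_{\rm after}\le\int|\tilde\chi'-\psi'|\le2\int_I|u-v|_{\rm before}.$$

The arc $I$ is a quarter of the circle and its position is uniform. The mean distance is therefore at least halved in a good block, and shrinks by a factor of at most $1-p/2$ per block overall.

Let $V$ now denote the larger of the two total variations. Then $|E(u)-E(v)|\le CV^{3/2}\|u-v\|_1^{1/2}$. The Cauchy–Schwarz inequality and Eq. (17) give, for some $\gamma>0$,

$$\big\langle|E(u(t))-E(v(t))|\big\rangle\le C(1+V(0))^{3/2}\,\|u(0)-v(0)\|_1^{1/2}\exp(-\gamma t).\tag{18}$$

Comparing flows started from rest at two different times proves Eq. (13). *Result 3 thus holds unconditionally for Burgers turbulence.* The same comparison constructs the stationary state at $e=0$, in which all moments of $V$ are finite.

Let $P_t$ be the transition operator of the unmodulated flow, and define

$$\mathcal Lf(u)=\int n_1(a)\,[f(u+\xi)-f(u)]\,da.$$

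Define $\mathcal L'$ in the same way with $\frac13\partial_\lambda n_\lambda|_{\lambda=1}$ in place of $n_1$. Both operators annihilate constants, and $\mathcal LE=\mathcal L'E=e_0$.

Differentiating Eq. (5) with respect to $e$ amounts to adding one kick [8]. Letting $T\to\infty$, we obtain

$$\partial_e\mathcal E_\infty\big|_{e=0}=e_0\operatorname{Im}\big[\exp(i\theta)\,\hat g(i\omega)\big],\qquad e_0\,g(t)=\langle\mathcal L'P_tE\rangle.\tag{19}$$

Here $\hat g$ is the Laplace transform of $g$, and from now on brackets denote stationary averages. The limit is justified by Eq. (18), and it commutes with $\partial_e$ by the uniform convergence found in Section III C.

Equation (18) also shows that $g$ decays exponentially. Together with Result 3, this makes $\hat g(s)$ analytic and bounded in the sector $|\arg s|<\pi/2+\delta$.

### B. Response at short times

The high-frequency behavior will follow from the expansion of $G(t)=\int_0^tg$ for $t\le1$. We first calculate how one kick changes the integrated energy loss of the unforced flow,

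$$W_t(u)=\int_0^t\big[E(u)-E(S_su)\big]\,ds.$$

Take the initial velocity $u+\eta\xi$ with $|\eta|\le1$. Let

$$\Phi_\eta(y)=y^2/2+t(\psi+\eta\Psi).$$

Denote by $Y_\eta$ the derivative of its convex hull and by $h_\eta\ge0$ the height of $\Phi_\eta$ above the hull. As is well known [14], Eq. (15) says that $x=Y_\eta(y)$ is the Lagrangian map. The maximal open intervals on which $Y_\eta$ is constant are the *shock intervals*. One of length $\ell$ produces a jump $J=\ell/t$.

The integral $\int_0^tE\,ds$ is the decrease of the spatial mean of the potential. By Eq. (15), its derivative with respect to $\eta$ is $-\frac1{2\pi}\int\Psi\,dY_\eta=(\xi,Y_\eta-y)$. Hence

$$\partial_\eta W_t(u+\eta\xi)=(\xi,h_\eta').\tag{20}$$

Let $\Delta$ denote the difference between two values $\eta_2>\eta_1$. Then $\Delta h'+\Delta Y=t\,\Delta\eta\,\xi$. Since $h_\eta=0$ on the support of $dY_\eta$, integration by parts gives

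$$(\Delta h',\Delta Y)=\frac1{2\pi}\int\big(h_{\eta_1}dY_{\eta_2}+h_{\eta_2}dY_{\eta_1}\big)\ge0.$$

Therefore

$$\|\Delta h'\|^2\le t\,\Delta\eta\,(\xi,\Delta h').\tag{21}$$

Next we compare the shock intervals with those of the flow without the kick. Adding a strictly concave function to $\Phi$ lifts its graph strictly above the chord over each shock interval. Each such interval is then contained in a shock interval of the new function.

Suppose $bt\le1/4$, and define $1/t_\pm=1/t\mp2b$. Pass from the data $(u,t_-)$ to $(u+\eta\xi,t)$, and then to $(u,t_+)$. The two steps add $-by^2+\eta\Psi$ and $-by^2-\eta\Psi$ to $\Phi/t$, and both are strictly concave. The shock intervals of the three flows are therefore nested.

Let $\Pi_\pm$ be the orthogonal projection that subtracts the mean on each shock interval of $(u,t_\pm)$ and gives zero elsewhere. The nesting has two consequences.

- $\Delta Y$ is constant on the smaller intervals, so $\Pi_-\Delta h'=t\,\Delta\eta\,\Pi_-\xi$.
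- $\Delta h$ vanishes outside the larger intervals, so $\Pi_+\Delta h'=\Delta h'$.

With Eq. (21), the first gives $(\xi,\Delta h')\ge t\,\Delta\eta\,\|\Pi_-\xi\|^2$. The second gives $\|\Delta h'\|\le t\,\Delta\eta\,\|\Pi_+\xi\|$, and so $(\xi,\Delta h')\le t\,\Delta\eta\,\|\Pi_+\xi\|^2$. We set $\eta_2=-\eta_1=\eta$ and integrate Eq. (20) from 0 to 1:

$$t\|\Pi_-\xi\|^2\le W_t(u+\xi)+W_t(u-\xi)-2W_t(u)\le t\|\Pi_+\xi\|^2.\tag{22}$$

For $bt>1/4$, Eq. (21) still places the middle expression between $0$ and $t\|\xi\|^2$. Such kicks have Gaussian-small weight and contribute $O(t^5)$ below.

The projections do not depend on $x_0$. On an interval of length $\ell$, the integral of $(\xi-\bar\xi)^2$, with $\bar\xi$ the mean over the interval, has the phase average

$$\frac{b^2}2\Big[\ell-\frac4\ell\sin^2\frac\ell2\Big]=\|\xi\|^2\Big[\frac{\ell^3}{12}+O(\ell^5)\Big].$$

Inserting $\ell=t_\pm J$ and using Eq. (16), we find that the phase average of $\|\Pi_\pm\xi\|^2$ is

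$$\|\xi\|^2\,t_\pm^3\,\big[\epsilon(S_{t_\pm}u)+O(t^2V^5)\big].\tag{23}$$

The second-order effect of a kick is thus proportional to the dissipation rate itself. In particular,

$$|\mathcal LW_t(u)|\le Ct^4(1+V^5).\tag{24}$$

In the stationary state the energy balance gives $\langle\epsilon\rangle=e_0$ at every time. With probability $\exp(-rt)$, independently of $u$, no kick occurs in $(0,t)$. The remaining realizations contribute $O(t)$ by Eq. (16) and the moment bounds. Hence $\langle\epsilon(S_tu)\rangle=e_0+O(t)$.

Since $t_\pm=t[1+O(bt)]$, the two bounds in Eq. (22) agree to leading order after averaging. The mean of $W_t(u+\xi)-W_t(u)$ over $u$ and $x_0$ is $\frac12\|\xi\|^2e_0t^4$, up to $O(t^5)$ times a polynomial in $b$. Integration over $b$ yields

$$\langle\mathcal L'W_t\rangle=e_0^2\,t^4+O(t^5).\tag{25}$$

It remains to include the later kicks. Summing the changes that they cause in the final energy gives the Duhamel formula

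$$P_tE=E\circ S_t+\int_0^tP_{t-s}\,\mathcal L(E\circ S_s)\,ds.$$

We integrate this over time, apply $\mathcal L'$, and average:

$$e_0G(t)=e_0t-\langle\mathcal L'W_t\rangle-\int_0^t\langle\mathcal L'P_{t-s}\mathcal LW_s\rangle\,ds.$$

The last term is $O(t^5)$ by Eqs. (17) and (24). We arrive at

$$G(t)=t-e_0t^4+O(t^5).\tag{26}$$

As $G$ is bounded, this estimate holds for all $t>0$.

### C. General trend and main maximum

By Eq. (26), the remainder

$$\mathcal R(s)=\hat g(s)-\frac1s+\frac{24e_0}{s^4}$$

is $O\big(|s|/(\operatorname{Re}s)^6\big)$ in the right half-plane. It is thus $O(|s|^{-5})$ on every ray $\arg s=\pi/2-\beta$ with $0<\beta<\pi/2$. This alone says nothing about real frequencies, because a delayed echo would not show in Eq. (26). Analyticity beyond the imaginary axis closes the gap.

In the region $|s|\ge1$, $\pi/2-\beta\le\arg s\le\pi/2+\delta/2$, the remainder is bounded. The function

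$$\ln|\mathcal R(s)|+5\ln|s|\;\frac{\pi/2+\delta/2-\arg s}{\beta+\delta/2}$$

is subharmonic there, since the second term is harmonic. It is bounded above on the boundary and grows at most logarithmically. By the Phragmén–Lindelöf principle [12] it is bounded above throughout. Hence

$$\mathcal R(i\omega)=O\big(\omega^{-5\delta/(\delta+2\beta)}\big),$$

and $\beta$ may be taken arbitrarily small.

By Eq. (19), $A=e_0|\hat g(i\omega)|/E_0$ in linear response. By the energy balance, the complex amplitude of the dissipation rate, relative to that of the input rate, is $\hat\epsilon=1-i\omega\hat g(i\omega)$.

At $\omega=0$ the factor $\lambda$ is constant, and Eq. (3) gives $\mathcal E_\infty=\lambda^2E_0$. Therefore $A(0)=2/3$.

Finally, suppose that $|s\hat g(s)|\le1$ on the imaginary axis. Since $s\hat g=O(|s|)$, the Phragmén–Lindelöf principle would extend this bound to the right half-plane. But on the ray $\arg s=\pi/3$,

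$$s\hat g=1+24e_0|s|^{-3}+O(|s|^{-4}),$$

which exceeds one in modulus for large $|s|$. So $|\omega\hat g(i\omega)|$, which vanishes at $\omega=0$ and tends to one, has a maximum above one. Restoring $k$, we have proved the following.

**Result 4.** *For inviscid Burgers turbulence with the stirring (4), the linear response exists and $A(0)=2/3$. For every $\kappa>0$, as $\omega\to\infty$,*

$$A(\omega)=\frac{e_0}{E_0\,\omega}\big[1+O(\omega^{-4+\kappa})\big],\qquad\hat\epsilon(\omega)=\frac{24\,e_0k^2}{(i\omega)^3}+O(\omega^{-4+\kappa}).\tag{27}$$

*The compensated amplitude $\omega A$ attains a maximum above its limit $e_0/E_0$ at a finite frequency. Any equally spaced sequence of further maxima obeys Eq. (12).*

The exponent $-3$ is the one predicted by closures for three-dimensional turbulence [5,6], where it was attributed to interactions between distant scales. Equation (23) exhibits such an interaction exactly: the large-scale strain of a kick acts directly on the shocks. The coefficient depends on the rate and the size of the kicks only through $e_0$.

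## V. Conclusions

For randomly kicked Navier–Stokes flow, the scaling symmetry makes the energy response analytic in the modulation frequency. Maxima at multiples of a cascade frequency must then decay exponentially with their order, in place of the power law predicted in [1]. The bound uses no closure, is uniform in the Reynolds number, and covers finite modulation amplitudes.

For Burgers turbulence at infinite Reynolds number, the plateau, the main maximum and the $1/\omega$ tail are all obtained from the equation of motion. So is the $\omega^{-3}$ law of the dissipation, with an exact coefficient.

The results have the following limits.

- At finite Reynolds number, the Navier–Stokes statements concern the response averaged over a narrow distribution of viscosities.
- Their extension from finite runs to the periodic state rests on the relaxation assumption (13).
- The proof uses the randomness of the kicks. It does not cover the deterministic forcing used in the simulations [3,4].
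- The constants are not sharp, so Eq. (12) does not determine the first $n$ at which a maximum becomes invisible.
- Equation (27) is proved only for the Burgers equation. Its counterpart in three dimensions remains open.
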